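\documentclass[11pt]{amsart}
\usepackage{amssymb, amsfonts}

\newcommand{\M}{\mathfrak M}
\newcommand{\fm}{\mathbf R\mathcal S}
\newcommand{\RG}{\mathbf R\Gamma}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\alt}{\mathrm{alt}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\baselineskip=16pt
\title[Strange duality for product abelian surfaces]{A short proof of strange duality for product abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Marian and Oprea that strange duality holds for sheaves of fiber degree $1$ on a product of two elliptic curves. A lemma on abelian varieties reduces both forms of their theorem to the Laplace expansion of a determinant. The hypotheses of equal ranks and of equal Euler characteristics are not needed.
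\end{abstract}
\maketitle

\section{Introduction}

Marian and Oprea \cite{MO} proved two forms of Le Potier's strange duality for products of elliptic curves. In this note we deduce both from a formal property of the Fourier-Mukai transform. The argument is shorter than the original one and covers more Mukai vectors.

\subsection{The strange duality morphism}
Let $X=B\times F$ be a product of complex elliptic curves, fibered over $B$. Write $\sigma=B\times o_F$ and $f=o_B\times F$, and polarize $X$ by
$$H=\sigma+Nf,\qquad N\gg 0.$$
Let $v$ be a Mukai vector, that is, a Chern character, of rank $r>0$. Its fiber degree is $c_1(v)\cdot f$, and we set
$$d_v=\tfrac12\langle v,v\rangle=\tfrac12c_1(v)^2-r\chi(v).$$
The moduli space $\M_v$ of $H$-semistable sheaves of type $v$ contains two kinds of subspaces. On $\M_v^+$ the determinant of the sheaf is fixed, and on $\M_v^-$ the determinant of its Fourier-Mukai transform is fixed. The fixed line bundle may be any member of its numerical class.

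Throughout, $v$ and $w$ are Mukai vectors with
\begin{equation}\label{hyp}
c_1(v)\cdot f=c_1(w)\cdot f=1,\qquad \chi(v\cdot w)=0,
\end{equation}
and $d_v,d_w$ are nonnegative and not both zero.\footnote{This last convention is implicit in \cite{MO}, whose proofs use Kummer varieties of dimensions $2d_v-2$ and $2d_w-2$.} For $V\in\M_v$ and $W\in\M_w$, stability gives $H^2(V\otimes W)=0$. The cohomology of $V\otimes W$ is therefore computed, locally on $\M_v\times\M_w$, by a square matrix. Its determinant is a section $\theta_{vw}$ of the inverse determinant of cohomology $\Theta_{vw}$, and it vanishes exactly where $h^1(V\otimes W)\neq0$. Over $\M_v^\pm\times\M_w^\pm$ the bundle $\Theta_{vw}$ splits as $\Theta_w\boxtimes\Theta_v$, and $\theta_{vw}$ defines the morphism of \cite{MO1},
$$\mathsf D^\pm:H^0(\M_v^\pm,\Theta_w)^\vee\to H^0(\M_w^\pm,\Theta_v).$$

\subsection{Results}
We prove the following two statements together.

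\begin{theorem}\label{t1}
Let $v$ and $w$ be as in \eqref{hyp}, of ranks $r,s\geq2$. Then
$$\mathsf D^+:H^0(\M_v^+,\Theta_w)^\vee\to H^0(\M_w^+,\Theta_v)$$
is an isomorphism of nonzero vector spaces.
\end{theorem}

\begin{theorem}\label{t2}
Let $v$ and $w$ be as in \eqref{hyp}, of ranks $r,s\geq2$. Assume that neither $(d_v,\chi(v))$ nor $(d_w,\chi(w))$ equals $(0,0)$. Then
$$\mathsf D^-:H^0(\M_v^-,\Theta_w)^\vee\to H^0(\M_w^-,\Theta_v)$$
is an isomorphism of nonzero vector spaces.
\end{theorem}

The main results of \cite{MO}, Theorems 2 and 3 there, are the case $r=s\geq3$ of Theorem \ref{t1} and the case $r,s\geq 3$, $\chi(v)=\chi(w)$ of Theorem \ref{t2}. In the latter case our extra assumption is automatic, since $\chi(v)+\chi(w)<0$ by Section \ref{theta}. The birationality statement of \cite[Theorem 1]{MO} is not used, but it is recovered in Remark \ref{bir}. We do not consider base curves of higher genus.

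\subsection{Comparison}
The proof in \cite{MO} has three parts.
\begin{itemize}
\item[(i)] The spaces $\M_v^\pm$ are identified, outside codimension $2$, with varieties built from Hilbert schemes. This passes through generalized Kummer varieties and relies on \cite{B} and \cite{BH}.
\item[(ii)] The theta bundles are computed on these models by \'etale pullbacks and a test family.
\item[(iii)] For equal ranks, or equal Euler characteristics, the theta section is split into components indexed by torsion points, and each component is shown to be nonzero.
\end{itemize}
The sequel \cite{BMOY} proves a third form of the duality with the help of Heisenberg groups. It also extends (i) to rank $2$ by further codimension estimates.

We keep from \cite{B}, \cite{MO3} and \cite{MO} the idea of passing to rank $1$ by a fiberwise Fourier-Mukai transform, and the resulting comparison of theta divisors. In place of (i), we only construct a dominant map to the moduli space from an open subset of an abelian variety. No estimate on loci of bad sheaves is required. Beauville, Narasimhan and Ramanan \cite{BNR} used a dominant map from a Prym variety in the same way, for bundles on curves. On the abelian variety, the theta function is an explicit determinant, and (ii) becomes a short calculation, essentially the rank $1$ formula of \cite[Example 1]{O}.

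The new ingredient is Lemma \ref{key}, which replaces (iii). Popa \cite{P}, for curves, and Oprea \cite{O}, for abelian surfaces, assembled duality maps into one morphism from the dual of a Verlinde bundle to the Fourier-Mukai transform of another. Its fibers are the maps of the third form. We observe that such a morphism can be tested for invertibility on the cosets of {\it any} abelian subvariety. Two choices of subvariety give $\mathsf D^+$ and $\mathsf D^-$. A third gives the elementary rank $1$ duality of \cite{MO2} between complementary exterior powers. Thus the last one implies the first two.

The only facts about the moduli spaces that the proof imports are (M1) and (M2) of Section \ref{moduli}, both of which are also used in \cite{MO}.

\section{Sheaves of fiber degree $1$}

\subsection{Setting}
We identify $X$ with its dual by the product polarization. The normalized Poincar\'e bundle $\cP=\cP_B\boxtimes\cP_F$ on $X\times X$ is then symmetric. For two morphisms $a,b$ from a variety to $X$ we write $\cP(a,b)=(a,b)^\star\cP$, which is additive in each argument. Duals, tensor products and restrictions of complexes are derived.

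\subsubsection{Fourier-Mukai functors}
Let $\fm_B$ and $\fm_F$ be the transforms along the two factors of $X$, with kernels $\cP_B$ and $\cP_F$. They commute, and their composite is the transform $\fm:E\mapsto\widehat E$ with kernel $\cP$. Put $\iota=(1,-1):X\to X$. We use the following standard facts \cite{Mu1}, \cite{Mu3}.

The three functors are equivalences and induce isometries of the Mukai lattice. They normalize the group $G=X\times X$ of translations and twists by the bundles $\cP_y$. The functor $\fm_F$ changes the rank and fiber degree by $(\rho,d)\mapsto(d,-\rho)$. The class $c_1(\widehat E)$ is a linear function of $c_1(E)$, with the same square. Moreover,
$$\fm_F^2=\iota^\star[-1],\qquad \fm(E^\vee)=(-1)^\star\fm(E)^\vee[-2],$$
$$\fm(\cO_x)=\cP_x,\qquad \fm(E\otimes\cP_y)=t_y^\star\fm(E).$$
Finally, the pushforward of $\cP_F(x-x',t)$ along $t\in F$ is $\cO_\Delta[-1]$ on $F\times F$. This gives the Parseval identity, valid in families:
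\begin{equation}\label{parseval}
\RG\big(X,\fm_F(E)\otimes\iota^\star\fm_F(E')\big)=\RG(X,E\otimes E')[-1].
\end{equation}

\subsubsection{Line bundles}
To a line bundle $\Lambda$ on $X$ we attach the endomorphism $\psi_\Lambda$ of $X$ defined by
$$t_y^\star\det\widehat\Lambda=\det\widehat\Lambda\otimes\cP_{\psi_\Lambda(y)}.$$
By the see-saw theorem, on $X\times X$ we have
\begin{equation}\label{square}
(y+y')^\star\det\widehat\Lambda=y^\star\det\widehat\Lambda\otimes y'^\star\det\widehat\Lambda\otimes\cP(\psi_\Lambda y,y').
\end{equation}
The symmetry of \eqref{square} and the linearity of $c_1(\widehat\Lambda)$ give
\begin{equation}\label{psi}
\cP(\psi_\Lambda y,y')=\cP(y,\psi_\Lambda y'),\qquad \psi_{\Lambda\otimes\Lambda'}=\psi_\Lambda+\psi_{\Lambda'}.
\end{equation}

\subsection{The moduli spaces}\label{moduli}
The following hold whenever the rank and fiber degree of $v$ are coprime and $d_v\geq0$.
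\begin{itemize}
\item[(M1)] A torsion free sheaf of type $v$ is $H$-semistable if and only if it is $H$-stable, if and only if its restriction to a general fiber is stable. See \cite[Section 5.3]{HL} or \cite[Section 7]{B}.
\item[(M2)] The space $\M_v$ is smooth, projective and irreducible, of dimension $2d_v+2$. See \cite{Mu2} and \cite[Theorem 0.1]{Y}. The case $d_v=0$ is due to Mukai and is recalled in the introduction of \cite{Y}.
\end{itemize}

Whenever $\M_v^-$ is mentioned, we assume $(d_v,\chi(v))\neq(0,0)$. The spaces $\M_v^\pm$ are the fibers of the $G$-equivariant maps
$$V\mapsto\det V,\qquad V\mapsto\det\widehat V$$
from $\M_v$ to components of $\mathrm{Pic}(X)$. In both cases $G$ is transitive on the target. For the first map, twists of $V$ suffice since $r>0$. For the second, twists of $\widehat V$ suffice if its rank $\chi(v)$ is nonzero. Otherwise $c_1(\widehat V)^2=2d_v\neq0$, and translations of $\widehat V$ suffice.

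By homogeneity, every $\M_v^\pm$ is smooth of pure dimension $2d_v$, and it meets a proper closed $G$-invariant subset of $\M_v$ in smaller dimension. Hence {\it a dense, constructible, $G$-invariant subset of $\M_v$ meets every $\M_v^\pm$ in a dense subset.}

\subsection{A family of stable sheaves via Fourier-Mukai}
Let $v$ have rank $r\geq2$ and fiber degree $1$, and write $n=d_v$. The vector $\fm_F^{-1}(v^\vee)$ has rank $1$, fiber degree $r$ and square $2n$. It therefore equals $\mathrm{ch}(I_Z\otimes\Lambda)$, where $Z$ has length $n$ and $\Lambda$ is a line bundle of fiber degree $r$, which we fix.

Consider the abelian variety
$$Y_v=X^n\times X,\quad\text{with points }\ \xi=(x_1,\ldots,x_n,y).$$
The symmetric group $\mathfrak S_n$ permutes the $x_i$. Let $U_v\subset Y_v$ be the open set where the $x_i$ are distinct and no three of them lie in one fiber of $X\to B$. For $\xi\in U_v$, put $Z=\{x_1,\ldots,x_n\}$ and
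$$I_\xi=I_Z\otimes\Lambda\otimes\cP_y,\qquad V_\xi=\fm_F(I_\xi)^\vee.$$
To keep track of determinants, set $A=X\times X$ and define a homomorphism
$$\alpha_v:Y_v\to A,\qquad \xi\mapsto(z,y),\quad\text{where }\ z=x_1+\cdots+x_n-\psi_\Lambda(y).$$
The definition is made so that
\begin{equation}\label{dets}
\det I_\xi=\Lambda\otimes\cP_y,\qquad \det\widehat{I_\xi}=\det\widehat\Lambda\otimes\cP_{-z}.
\end{equation}
Inside $A$ we single out the two abelian surfaces
$$S^+=\{z_B=0,\ y_F=0\},\qquad S^-=\{z_F=0,\ y_B=0\}.$$

\begin{proposition}\label{family}
The assignment $\xi\mapsto V_\xi$ defines an $\mathfrak S_n$-invariant morphism $u_v:U_v\to\M_v$. For each $\M_v^\pm$ there is a coset $C$ of $S^\pm$ such that, with $Y=\alpha_v^{-1}(C)$:
\begin{itemize}
\item[(i)] $u_v$ maps $U_v\cap Y$ onto a dense subset of $\M_v^\pm$;
\item[(ii)] the complement of $U_v\cap Y$ has codimension at least $2$ in $Y$.
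\end{itemize}
Furthermore, the homomorphism $Y_v\to A/S^\pm$ is surjective.
\end{proposition}

\begin{proof}
{\it Stability.} The object $\fm_F(I_\xi)$ is the complex $E\to K$, where
$$E=\fm_F(\Lambda\otimes\cP_y),\qquad K=\fm_F(\Lambda\otimes\cP_y|_Z).$$
Here $E$ is a vector bundle. Its restrictions to the fibers are simple, of rank $r$ and degree $-1$, hence stable. The sheaf $K$ is a direct sum of line bundles on the fibers through the $x_i$. Dualizing shows that $V_\xi$ is a sheaf, sitting in an exact sequence
$$0\to E^\vee\to V_\xi\to\mathcal Ext^1(K,\cO)\to0.$$
The last term is again a sum of line bundles on fibers. So the torsion of $V_\xi$, if nonzero, has one-dimensional support.

At a point $(b,t)\in B\times F$, the map $E\to K$ evaluates the sections of the degree $r$ line bundle $(\Lambda\otimes\cP_y)|_{b\times F}\otimes(\cP_F)_t$ at the points of $Z$ on $b\times F$. There are at most two such points. Evaluation is surjective unless $r=2$ and two points of $Z$ form a divisor of this line bundle, which happens for only finitely many $(b,t)$. Away from these, $\fm_F(I_\xi)$ is the kernel of a surjection from a vector bundle to a sheaf of projective dimension at most $1$. It is locally free there, and so is $V_\xi$. Thus $V_\xi$ is torsion free, and it is stable by (M1).

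Carried out over $U_v$, the construction yields a perfect complex on $U_v\times X$ whose restrictions $V_\xi$ are all sheaves. It is therefore a flat family, and defines $u_v$.

\smallskip
{\it Density.} Since $V_\xi$ determines $I_\xi$, the fibers of $u_v$ are the $\mathfrak S_n$-orbits. As $\dim U_v=2n+2$, the image is dense by (M2). It is $G$-invariant, because the set of sheaves $I_\xi$ is. By Section \ref{moduli}, it meets $\M_v^\pm$ in a dense subset.

\smallskip
{\it Determinants.} Within a numerical class, a line bundle on $X$ is determined by its restrictions to $\sigma$ and $f$, which we call its $B$-part and its $F$-part. On an elliptic curve, a $K$-theory class is determined by its rank and determinant. Now $\fm_F$ commutes with restriction to $f$, and is an equivalence there. So, among objects of a given Chern character, fixing the $F$-part of the determinant is the same condition before and after applying $\fm_F$. The same holds for the $B$-part and $\fm_B$. Comparing with \eqref{dets}, we see that fixing each part amounts to fixing the coordinate shown below:
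$$\begin{array}{c|cccc}
 & \det I_\xi & \det\fm_F(I_\xi) & \det\fm_B(I_\xi) & \det\fm(I_\xi)\\ \hline
B\text{-part} & y_B & z_B & y_B & z_B\\
F\text{-part} & y_F & y_F & z_F & z_F
\end{array}$$
We have $\det V_\xi=\det\fm_F(I_\xi)^{-1}$. Also $\fm\circ\fm_F=\iota^\star\fm_B[-1]$, which gives $\det\widehat{V_\xi}=(-\iota)^\star\det\fm_B(I_\xi)$. Hence $u_v^{-1}(\M_v^\pm)=U_v\cap\alpha_v^{-1}(C)$ for a coset $C$ of $S^\pm$. This proves (i).

\smallskip
{\it Dimensions.} For $n\leq1$ we have $U_v=Y_v$. For $n\geq2$, the differences $x_i-x_n$ define an \'etale map from each fiber of $\alpha_v$ to $X^{n-1}$, and the complement of $U_v$ is the preimage of a subset of codimension $2$. This proves (ii). Finally, $\dim Y=2n$ by (i) and (ii), since $u_v$ has finite fibers. As $Y$ is a fiber of the homomorphism from $Y_v$ to the surface $A/S^\pm$, this homomorphism is surjective.
\end{proof}

\section{The strange duality isomorphism}

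We first write $\theta_{vw}$ as a determinant on $Y_v\times Y_w$. We then reduce Theorems \ref{t1} and \ref{t2} to a statement about this determinant, which is proved in Section \ref{change}.

\subsection{The theta function}\label{theta}
Write $m=d_w$. We apply Proposition \ref{family} to $\iota^\star w$ and pull the resulting sheaves back by $\iota$, which preserves $H$ and commutes with $\fm$. This gives a line bundle $\Lambda'$ of fiber degree $s$, a homomorphism $\alpha_w:Y_w=X^m\times X\to A$, and a morphism
$$u_w:U_w\to\M_w,\qquad \xi'\mapsto W_{\xi'}=\iota^\star\fm_F(I'_{\xi'})^\vee,$$
for which the conclusions of the proposition hold. Primes will refer to $w$. By Grothendieck-Serre duality and \eqref{parseval}, we have in families
\begin{equation}\label{match}
\RG(V_\xi\otimes W_{\xi'})=\RG(I_\xi\otimes I'_{\xi'})^\vee[-1].
\end{equation}

Let $L=\Lambda\otimes\Lambda'$. Since $\chi(v\cdot w)=0$, equation \eqref{match} gives $\chi(L)=n+m>0$. As $L\cdot f>0$, the bundle $L$ is ample. In passing, \eqref{parseval} with $E'=\cO_\sigma$ shows that $\chi(v)=-\Lambda\cdot\sigma$. Thus $\chi(v)+\chi(w)=-L\cdot\sigma<0$, as stated in the introduction.

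Over all of $Y_v\times Y_w$, evaluation of sections
\begin{equation}\label{ev}
H^0(L\otimes\cP_{y+y'})\to\bigoplus_{i=1}^n(L\otimes\cP_{y+y'})|_{x_i}\oplus\bigoplus_{j=1}^m(L\otimes\cP_{y+y'})|_{x'_j}
\end{equation}
is a map between vector bundles of rank $n+m$. Let $\theta$ be its determinant. With $a=\sum x_i$ and $a'=\sum x'_j$, this is a section of
$$\mathcal T=L^{\boxtimes(n+m)}\otimes\cP(a+a',y+y')\otimes(y+y')^\star(\det\widehat L)^{-1}.$$
The group $\mathfrak S_n\times\mathfrak S_m$ acts on $\mathcal T$ by permuting the factors of $L^{\boxtimes(n+m)}$, and $\theta$ is alternating under both symmetric groups. We set
$$\cL_v=L^{\boxtimes n}\otimes\cP(a,y)\otimes y^\star(\det\widehat L)^{-1}\quad\text{on }Y_v,$$
and define $\cL_w$ on $Y_w$ in the same way. On $A\times A$, consider the symmetric line bundle
$$\cQ=\cP(z,y')\otimes\cP(y,z').$$
It is a Poincar\'e bundle, identifying $A$ with its dual.

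\begin{proposition}\label{bundle}
Over $U_v\times U_w$, the pair $(\mathcal T,\theta)$ is isomorphic to the pullback of $(\Theta_{vw},\theta_{vw})$. Moreover,
$$\mathcal T=(\cL_v\boxtimes\cL_w)\otimes(\alpha_v\times\alpha_w)^\star\cQ.$$
\end{proposition}

\begin{proof}
Where the $n+m$ points are distinct, the map \eqref{ev} computes $\RG(I_\xi\otimes I'_{\xi'})$. By \eqref{match}, its transpose computes $\RG(V_\xi\otimes W_{\xi'})$. This gives the isomorphism outside codimension $2$, and hence on all of $U_v\times U_w$.

For the second claim, \eqref{square} and \eqref{psi} give
\begin{align*}
\mathcal T\otimes(\cL_v\boxtimes\cL_w)^{-1}&=\cP(a,y')\otimes\cP(y,a')\otimes\cP(\psi_Ly,y')^{-1}\\
&=\cP(a-\psi_\Lambda y,\,y')\otimes\cP(y,\,a'-\psi_{\Lambda'}y'),
\end{align*}
which is the pullback of $\cQ$.
\end{proof}

\subsection{Reformulation and the proof of the theorems}
For an abelian subvariety $S\subset A$, let
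$$S^\perp=\{c\in A:\ \cQ_c|_S\text{ is trivial}\}.$$
The formula for $\cQ$ shows that each of
$$S^+,\qquad S^-,\qquad S^0=\{y=0\}$$
satisfies $S^\perp=S$. For any $S$, the bundle $\cQ$ is trivial on $S\times S^\perp$. Over a product of cosets $C=c+S$ and $C'=c'+S^\perp$, we therefore have
\begin{equation}\label{split}
\cQ|_{C\times C'}=\cQ_{c'}|_C\boxtimes\cQ_c|_{C'}.
\end{equation}
Put $Y=\alpha_v^{-1}(C)$ and $Y'=\alpha_w^{-1}(C')$. By Proposition \ref{bundle},
$$\mathcal T|_{Y\times Y'}=\cN\boxtimes\cN',\quad\text{where }\ \cN=\cL_v\otimes\alpha_v^\star\cQ_{c'},\quad\cN'=\cL_w\otimes\alpha_w^\star\cQ_c.$$
A superscript ``alt'' will denote the summand on which the symmetric group acts by the sign.

\begin{proposition}\label{perfect}
For $S=S^\pm$ and all cosets $C,C'$, the restriction of $\theta$ to $Y\times Y'$ induces an isomorphism of nonzero vector spaces
$$\big(H^0(Y,\cN)^{\alt}\big)^\vee\to H^0(Y',\cN')^{\alt}.$$
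\end{proposition}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
Take the cosets $C$ and $C'$ attached to $\M_v^\pm$ and $\M_w^\pm$ by Proposition \ref{family}. Then $Y$ and $Y'$ are smooth and projective. Over $(U_v\cap Y)\times(U_w\cap Y')$, Proposition \ref{bundle} gives an isomorphism
$$u_v^\star\Theta_w\boxtimes u_w^\star\Theta_v\cong\cN\boxtimes\cN'$$
taking $\theta_{vw}$ to $\theta$. It is a product of isomorphisms on the two factors. Indeed, restriction to slices shows this up to an invertible function. That function extends to $Y\times Y'$, so it is locally constant. Since $n>0$ or $m>0$, one of $Y,Y'$ is connected, and the function can be absorbed in the other factor.

By parts (i) and (ii) of Proposition \ref{family}, pullback of sections gives inclusions
$$\mathsf V=H^0(\M_v^\pm,\Theta_w)\subset H^0(Y,\cN),\qquad \mathsf V'=H^0(\M_w^\pm,\Theta_v)\subset H^0(Y',\cN').$$
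The tensor $\theta|_{Y\times Y'}$ lies in $\mathsf V\otimes\mathsf V'$, where it defines $\mathsf D^\pm$. By Proposition \ref{perfect}, its contractions with linear forms on $H^0(Y',\cN')$ fill out $H^0(Y,\cN)^{\alt}$. Hence
$$0\neq H^0(Y,\cN)^{\alt}\subset\mathsf V.$$
The reverse inclusion is trivial for $n\leq1$. For $n\geq2$, the variety $Y$ is irreducible, and the ratio of two nonzero elements of $\mathsf V$ is a symmetric rational function, because $u_v$ is $\mathfrak S_n$-invariant. One nonzero element of $\mathsf V$ is alternating, so all of them are.

Thus $\mathsf V=H^0(Y,\cN)^{\alt}$, and likewise $\mathsf V'=H^0(Y',\cN')^{\alt}$. The map $\mathsf D^\pm$ is then the isomorphism of Proposition \ref{perfect}.
\end{proof}

\subsection{Changing the subvariety}\label{change}
It remains to prove Proposition \ref{perfect}. Its analogue for $S^0$ is elementary, and we transfer it to $S^\pm$ by a general argument.

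Suppose we are given bounded complexes of coherent sheaves $\cE,\cE'$ on $A$, and a section
$$\theta\in H^0\big(A\times A,(\cE\boxtimes\cE')\otimes\cQ\big).$$
For an abelian subvariety $S$ and cosets $C=c+S$, $C'=c'+S^\perp$, set
$$R=\RG(C,\cE\otimes\cQ_{c'}),\qquad R'=\RG(C',\cE'\otimes\cQ_c).$$
By \eqref{split}, $\theta$ restricts to an element of $H^0(R\otimes R')$, that is, to a morphism
$$\mathsf D_S(c,c'):R^\vee\to R'$$
in the derived category of vector spaces.

\begin{lemma}\label{key}
If for one abelian subvariety $S$ the maps $\mathsf D_S(c,c')$ are isomorphisms for all $c,c'\in A$, then the same is true for every abelian subvariety.
\end{lemma}

\begin{proof}
Let $p,q$ be the projections of $A\times A$. We may regard $\theta$ as a morphism
$$\vartheta:\cE^\vee\to\mathcal F,\qquad \mathcal F=\mathbf Rp_\star(\cQ\otimes q^\star\cE').$$
Fix any $S$, of dimension $g$. We show that all the $\mathsf D_S(c,c')$ are isomorphisms if and only if $\vartheta$ is one. The latter condition does not involve $S$, so the lemma will follow.

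Consider the functors
$$T_{c,c'}(\mathcal K)=\RG(C,\mathcal K\otimes\cQ_{c'}^{-1})[g].$$
Together they detect zero objects:
\begin{equation}\label{detect}
T_{c,c'}(\mathcal K)=0\ \text{ for all }c,c'\quad\Longrightarrow\quad\mathcal K=0.
\end{equation}
Indeed, $\cQ_{c'}|_C$ runs through $\mathrm{Pic}^0(C)$ as $c'$ varies. The hypothesis thus says that the Fourier-Mukai transform of each $\mathcal K|_C$ vanishes. So $\mathcal K|_C=0$, and the cosets $C$ cover $A$. Applying \eqref{detect} to the cone of $\vartheta$, we are reduced to identifying $T_{c,c'}(\vartheta)$ with $\mathsf D_S(c,c')$.

The source $T_{c,c'}(\cE^\vee)$ is $R^\vee$, by Serre duality on $C$. For the target, restriction to $C\times C'$ followed by the trace $\RG(C,\cO)[g]\to\mathbb C$ gives a map
$$\tau:\ T_{c,c'}(\mathcal F)=\RG\big(C\times A,\ \cQ\otimes p^\star\cQ_{c'}^{-1}\otimes q^\star\cE'\big)[g]\longrightarrow R'.$$
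The composite $\tau\circ T_{c,c'}(\vartheta)$ multiplies a class by $\theta|_{C\times C'}$ and takes the trace along $C$. Under Serre duality, this is $\mathsf D_S(c,c')$.

It remains to see that $\tau$ is an isomorphism. By \cite[\S13]{Mum}, the Poincar\'e bundle on $S\times\widehat S$ pushes forward to $\cO_0[-g]$ on $\widehat S$. By base change in top degree, this isomorphism is restriction to $S\times0$ followed by the trace. We pull it back along the flat morphism
$$A\to\widehat S,\qquad e\mapsto\cQ_{e-c'}|_S,$$
whose fiber over $0$ is $C'$. After translating $S$ to $C$, we find that restriction and trace give an isomorphism
$$\mathbf Rq_\star\big((\cQ\otimes p^\star\cQ_{c'}^{-1})|_{C\times A}\big)[g]\cong\cQ_c|_{C'}.$$
Tensoring with $\cE'$ and taking cohomology yields $\tau$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{perfect}]
Take
$$\cE=(\mathbf R\alpha_{v\star}\cL_v)^{\alt},\qquad\cE'=(\mathbf R\alpha_{w\star}\cL_w)^{\alt}.$$
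By Proposition \ref{bundle} and the projection formula, the determinant $\theta$ is a section of $(\cE\boxtimes\cE')\otimes\cQ$.

Let $S$ be $S^\pm$ or $S^0$. The homomorphism $Y_v\to A/S$ is surjective, by Proposition \ref{family} in the first case and trivially in the second. It is therefore flat, so the derived pullback of $\cO_C$ under $\alpha_v$ is $\cO_Y$. The same holds for $w$, and we obtain
$$R=\RG(Y,\cN)^{\alt},\qquad R'=\RG(Y',\cN')^{\alt}.$$
These complexes have no cohomology in negative degrees. Hence $\mathsf D_S(c,c'):R^\vee\to R'$ is an isomorphism exactly when both are concentrated in degree $0$ and $\theta|_{Y\times Y'}$ induces an isomorphism $H^0(R)^\vee\to H^0(R')$.

Suppose first that $S=S^0$. Then $y$ and $y'$ are constant. With $M=L\otimes\cP_{y+y'}$, we have
$$Y=X^n,\quad Y'=X^m,\qquad \cN=M^{\boxtimes n},\quad\cN'=M^{\boxtimes m}.$$
Since $M$ is ample, the K\"unneth formula gives $R=\bigwedge^nH^0(M)$ and $R'=\bigwedge^mH^0(M)$. Choose a basis $e_1,\ldots,e_{n+m}$ of $H^0(M)$. The Laplace expansion of the determinant of \eqref{ev} reads
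$$\theta=\sum_{|J|=n}\pm\,e_J\otimes e_{J^c},\qquad e_J=\bigwedge_{j\in J}e_j.$$
This tensor matches a basis of $R$ with a basis of $R'$, so every $\mathsf D_{S^0}(c,c')$ is an isomorphism. We also see that $\cE\neq0$.

By Lemma \ref{key}, every $\mathsf D_{S^\pm}(c,c')$ is an isomorphism. In particular, for $S=S^\pm$ the complex $R$ is concentrated in degree $0$. Its dimension equals its Euler characteristic, and so does not depend on $c$ and $c'$. If this dimension were zero, \eqref{detect} would give $\cE=0$, a contradiction.
\end{proof}

This completes the proof of Theorems \ref{t1} and \ref{t2}.

\begin{remark}\label{bir}
The argument for Proposition \ref{family} also gives the birational type of $\M_v^+$ found in \cite[Theorem 1]{MO}, for any fiber degree $d$ coprime to $r\geq2$. As in \cite{B}, choose integers $k,l$ with $rl-kd=1$ and $0<k<r$. The functors $\fm_F$ and $\otimes\,\cO(\sigma)$ generate the action of $SL_2(\mathbb Z)$ on rank and fiber degree. So some word $\Psi$ in them sends $(1,0)$ to $(r,d)$ and $(0,1)$ to $(k,l)$.

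Let $P$ be a line bundle of degree $0$ on a fiber. Then $\Psi$ takes the terms of the sequence $P(-x)\to P\to\cO_x$ to simple objects of positive ranks $r-k$, $r$, $k$, hence to even shifts of stable bundles. The two maps are nonzero, so all these shifts agree, and after shifting $\Psi$ they are zero.

Write $\Psi^{-1}(v)=\mathrm{ch}(I_Z\otimes\Lambda)$, where now $\Lambda\cdot f=0$. If the $x_i$ lie in distinct fibers, $\Psi(I_\xi)$ is the kernel of a surjection from the bundle $\Psi(\Lambda\otimes\cP_y)$ to a sum of rank $k$ bundles on those fibers. It is stable by (M1) and determines $(Z,y)$. As before, such sheaves are dense in $\M_v^+$. Fixing the $F$-part of the determinant means fixing $y_F$. Fixing the $B$-part then means fixing $ry_B-ka_B(Z)$, where $a_B(Z)$ is the sum of the $B$-coordinates of the $x_i$. After translating $y_B$, the fixed value is $0$. Since $\gcd(k,r)=1$, the solutions are $a_B(Z)=rb$, $y_B=kb$ for a unique $b\in B$. Therefore $\M_v^+$ is birational to
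$$\{(Z,b)\in X^{[d_v]}\times B:\ a_B(Z)=rb\}.$$
\end{remark}

\end{document}
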